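\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\mbar}{\overline{\mathcal{M}}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\jj}{\mathcal{J}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\ee}{\mathbf{E}}
\newcommand{\cc}{\mathbf{C}}
\newcommand{\qq}{\mathbf{Q}}
\newcommand{\bp}{\mathbf{P}}
\newcommand{\bn}{\mathrm{BN}}
\newcommand{\ww}{\mathrm{W}}
\newcommand{\dual}{^{\vee}}

\begin{document}

\title{Gieseker--Petri divisors with arbitrary Brill--Noether number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $C$ be a smooth complex projective curve of genus $g$ and $(L,V)$ a linear series $g^r_d$ on it. By Gieseker's theorem \cite{G}, if $C$ is general then the Petri map
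$$
V\otimes H^0(C,KL^{-1})\longrightarrow H^0(C,K)
$$
is always injective. Fix $r\geq 1$ and $d\leq g-1$ with $\rho=g-(r+1)(g-d+r)\geq 0$. The curves on which injectivity fails for some $g^r_d$, base points being allowed, form a closed subset of $\mm_g$. Its components of codimension one, with their multiplicities as a degeneracy locus, make up the {\it Gieseker--Petri divisor} $\pp^r_d$. We write the class of its closure in $\mbar_g$ as
$$
a\lambda-b_0\delta_0-b_1\delta_1-\cdots .
$$

Eisenbud and Harris \cite{EH3} found this class for $r=1$, $\rho=0$, in their work on the Kodaira dimension of $\mbar_g$. Farkas obtained the leading coefficients and the slope for every $r$ when $\rho=0$ \cite{F1} and when $\rho=1$ \cite{F2}. For larger $\rho$ there are results on pencils: Teixidor's class of the theta-null divisor \cite{T}, and the class, due to Farkas and Rim\'anyi \cite{FR}, of the locus of canonical curves lying on a quadric of rank 3, which mixes all degrees. The survey \cite{CFM} (section 1) records the problem as completely solved only for $\rho\leq 1$.

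In this paper we determine $a$, $b_0$ and $b_1$ for every $r$ and every $\rho$. The answer ({\bf 4.1}) is
$$
a=(g+3)\gamma+e_g-\frac{\tau}{2g},\qquad b_0=\frac{g+1}{6}\,\gamma,\qquad b_1=12b_0-a,
$$
where
$$
\gamma=\frac{\bigl(g^2-(g-1-d)^2\bigr)e_{g+1}-(2g-1)\tau}{2g(g-1)(g-2)}.
$$
Here $e_g$, $e_{g+1}$ and $\tau$ are explicit sums over partitions, given in (\ref{sums}). Up to sign the first two are the Euler characteristics of $G^r_d$ and $G^r_{d+1}$ on general curves of genus $g$ and $g+1$; the third is a second moment of the contents of the partitions. We do not compute $b_i$ for $i\geq 2$, nor do we decompose $\pp^r_d$ into irreducible components.

The argument runs as follows. In section 1 we prove Petri's theorem for all torsion-free sheaves of rank one on a suitable cuspidal curve ({\bf 1.1}); this controls the boundary. In section 2 we construct $\pp^r_d$ as a resultant, and check ({\bf 2.2}) that every divisorial component of the failure locus occurs with positive multiplicity. Section 3 gives a closed formula ({\bf 3.1}) for the direct image of each Schubert class of codimension $g+1$ on the universal Jacobian. The main theorem follows in section 4. In the last two sections we recover Farkas's slope for $\rho=0$, and work out examples with $\rho=2$ in genus 6, 8 and 11.

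All classes have rational coefficients and are taken on the moduli stacks.

\bigskip\noindent{\large\bf I\quad Degeneracy}

\section{A cuspidal curve}

Let $\Gamma$ be an integral curve whose singularities are nodes or ordinary cusps. By a {\it sheaf} on $\Gamma$ we mean a torsion-free sheaf of rank one; each is the direct image of a line bundle on a partial normalisation. We call $\Gamma$ {\it Petri} if
$$
H^0(L)\otimes {\rm Hom}(L,\omega_\Gamma)\longrightarrow H^0(\omega_\Gamma)
$$
is injective for every sheaf $L$.

The next lemma adapts the argument of Eisenbud and Harris \cite{EH1}. We work over the field of Puiseux series, which is abstractly isomorphic to $\cc$, with its nonarchimedean absolute value.

\begin{lemm}\label{cusp}
The rational curve $\Gamma$ with $g$ cusps at points $x_1,\ldots,x_g$ satisfying $0<|x_1|<\cdots<|x_g|$ is Petri.
\end{lemm}

\begin{proof}
The partial normalisations of $\Gamma$ are curves of the same kind, and the case $g=0$ is trivial. So we may suppose that $L$ is a line bundle and $g\geq1$. Identify $H^0(L)$, $H^0(\omega L^{-1})$ and $H^0(\omega)$ with spaces of polynomials $U$, $U'$ and $\Omega$, of degrees at most $\deg L$, $2g-2-\deg L$ and $2g-2$. Then $UU'\subset\Omega$, and $\Omega$ has the basis $\prod_{j\neq l}(z-x_j)^2$, $1\leq l\leq g$. In each of the three spaces, a polynomial vanishing at $x_l$ vanishes there twice. A nonzero element of the kernel is a polynomial $t(z,w)\in U\otimes U'$, of total degree at most $2g-2$, with $t(z,z)=0$.

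Substitute $x_lz,x_lw$ for $z,w$, rescale each polynomial to have Gauss norm 1, and reduce to the residue field. This gives spaces $U_l,U'_l,\Omega_l$ with $U_lU'_l\subset \Omega_l$ and $z^{2l-2}\in\Omega_l$, each having image of dimension at most one in $\cc[z]/(z-1)^2$. It also gives
$$
0\neq t_l=\sum t_{ij}z^iw^j\in U_l\otimes U'_l,\qquad t_l(z,z)=0.
$$
Every nonzero homogeneous part of $t_l$ has at least two monomials. Moreover
\begin{equation}\label{rows}
\sum_i\phi(i)t_{ij}=0\ \hbox{ for all $j$},\qquad \sum_j\phi'(j)t_{ij}=0\ \hbox{ for all $i$}.
\end{equation}
Here $\phi=1$ if $U_l$ has a base point at 1, and otherwise $\phi(i)=i-\xi$, where $\xi$ is the common logarithmic derivative at 1 of the members of $U_l$ not vanishing there; and likewise for $\phi',\xi'$. If neither function is constant, comparing a product with $z^{2l-2}$ gives
\begin{equation}\label{xi}
\xi+\xi'=2l-2.
\end{equation}

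Since $|x_{l+1}|>|x_l|$, the lowest total degree in $t_{l+1}$ is at least the highest in $t_l$. It is therefore enough to show that {\it if the lowest degree in $t_l$ is at least $2l-2$, then the highest is at least $2l$}. For then $t_g$ has degree at least $2g$ by induction, which is absurd.

If $t_l$ were homogeneous, (\ref{rows}) would give $\phi$ two zeros. So the only case to exclude is that in which the degrees present are exactly $n=2l-2$ and $n+1$. Order the exponents in $t_l$ by the value of $i-j$, and let $(i,j)$ be the first and $(i',j')$ the last. There are at least four of them, so
$$
(i'-i)+(j-j')\geq 3,\qquad i'>i,\qquad j>j'.
$$
By (\ref{rows}), $\phi(i)=0$ if the first has degree $n+1$, and $\phi'(j)=0$ if it has degree $n$. Similarly $\phi'(j')=0$ if the last has degree $n+1$, and $\phi(i')=0$ if it has degree $n$. As $\phi$ and $\phi'$ have at most one zero each, the two degrees agree, and so $i'-i=j-j'\geq2$. If this degree is $n+1$ then $\xi+\xi'=i+j'<n$, and if it is $n$ then $\xi+\xi'=i'+j>n$. Both contradict (\ref{xi}).
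\end{proof}

Next let $p$ be a smooth point and $\alpha=(\alpha_1\geq\cdots\geq\alpha_l>0)$ a partition. For a sheaf $L$ with $\chi(L)=0$ consider the Schubert condition
\begin{equation}\label{schubert}
h^0\bigl(L(-(\alpha_i-i)p)\bigr)\geq i,\qquad i=1,\ldots,l.
\end{equation}
The following is the Pl\"ucker argument of \cite{EH2}.

\begin{lemm}\label{plucker}
On a rational curve with $g$ cusps, (\ref{schubert}) implies $|\alpha|\leq g$.
\end{lemm}

\begin{proof}
Again we may take $L$ to be a line bundle. We obtain on $\bp^1$ a linear series of dimension $l-1$ and degree $g-1-\alpha_l+l$. Its weight is at least $|\alpha|-l\alpha_l$ at $p$, and at least $l-1$ at each cusp. The total weight is $l(g-\alpha_l)$.
\end{proof}

\begin{cor}\label{boundary}
The general integral curve of arithmetic genus $g$ with one node, or with one cusp, is Petri. On a general pointed curve which is smooth, or integral with one node, no sheaf satisfies (\ref{schubert}) with $|\alpha|>g$.
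\end{cor}

\begin{proof}
Both properties are open in families, since the compactified Jacobian is proper \cite{AK}. The cusps of $\Gamma$ can be deformed independently.
\end{proof}

\section{The Petri divisor as a resultant}

Let $S\subset\mbar_{g,1}$ be the open substack of irreducible curves with at most one node, with universal curve $\pi$, section $\sigma$ and Hodge bundle $\ee$. Our hypotheses force $g\geq4$, so $\lambda,\psi,\delta_0$ are a basis of ${\rm Pic}(S)\otimes\qq$. The Brill--Noether and Weierstrass classes restrict on $S$ to
$$
\bn=(g+3)\lambda-\frac{g+1}{6}\delta_0,\qquad \ww=\binom{g+1}{2}\psi-\lambda.
$$
We shall use the following result of Eisenbud and Harris \cite{EH4}.

\begin{theo}\label{eh}
Consider the locus in $\mm_{g,1}$ of curves having a linear series of given dimension and degree, with at least a given ramification sequence at the marked point. Let $\rho'$ be the Brill--Noether number less the weight of that sequence.
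\begin{enumerate}
\item If $\rho'\leq-2$, the locus has codimension at least two.
\item If $\rho'=-1$, the class of the closure of any divisorial component is a linear combination of $\bn$ and $\ww$.
\end{enumerate}
\end{theo}

From now on put
$$
k=r+1,\qquad h=g-d+r,\qquad m=h-k=g-1-d\geq0.
$$
Let $\jj\rightarrow S$ be the compactified Jacobian of degree $d$, and $L$ the Poincar\'e sheaf, trivialised along $\sigma$. For large $N$ the complex of vector bundles
$$
A=\pi_*L(N\sigma)\longrightarrow B=\pi_*\bigl(L(N\sigma)|_{N\sigma}\bigr)
$$
computes $R\pi_*L$ after any base change. On the Jacobian of a smooth curve $A\dual$ is ample (\cite{ACGH}, chapter VII) and $B$ is filtered by trivial line bundles, so $A\dual\otimes B$ is ample.

Let $0\rightarrow V\rightarrow A\rightarrow R\rightarrow0$ be the tautological sequence on the bundle of $k$-planes in $A$. We form three successive zero loci:
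\begin{enumerate}
\item $G\subset{\rm Gr}(k,A)$, where $V\rightarrow B$ vanishes. This is the universal $G^r_d$, and on it the induced map $R\rightarrow B$ has cokernel $H^1(L)$.
\item $X\subset\bp(V\otimes B\dual)|_G$, where $\oo(-1)\rightarrow V\otimes R\dual$ vanishes. By duality $X$ parametrises linear series together with a line in $V\otimes{\rm Hom}(L,\omega)$. Its expected dimension over $S$ is $g-1$.
\item $Z\subset X$, where the Petri map $\oo(-1)\rightarrow\ee$ vanishes.
\end{enumerate}
The three localised top Chern classes (\cite{Fu}, 14.1) define a cycle class on $Z$ of dimension $\dim S-1$. By corollary \ref{boundary} the image of $Z$ contains neither $S$ nor its boundary. The direct image of our class is thus a well-defined divisor on $S$, the pull-back of the closure of a divisor on $\mm_g$. This last divisor is $\pp^r_d$. It is the usual one, defined by the Porteous class of the Petri map, as the second part of the next statement shows.

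\begin{prop}\label{resultant}
$\pp^r_d$ is effective, and its support is the union of all divisorial components of the locus where some $g^r_d$ has noninjective Petri map. Its class on $S$ is the direct image from ${\rm Gr}(k,A)$ of
\begin{equation}\label{porteous}
c_{\rm top}(V\dual\otimes B)\,c_{\rho+1}(\ee-V\otimes Q\dual),
\end{equation}
where $Q=B-R$ has virtual rank $h$.
\end{prop}

\begin{proof}
Formula (\ref{porteous}) results from pushing $c_{\rm top}\bigl((\ee\oplus V\otimes R\dual)(1)\bigr)$ down the projective bundle.

For the first assertion, let $C$ be general in an irreducible divisor of $\mm_g$. We claim that for $j\geq k$
\begin{equation}\label{dimbound}
\dim G^{j-1}_d(C)\leq g-j(j+m)+1,
\end{equation}
the variety being empty if the right-hand side is negative. Fix any $p\in C$. On an irreducible subvariety of $G^{j-1}_d(C)$, the Pl\"ucker coordinate belonging to the generic vanishing sequence at $p$ is a section of the ample bundle $\det V\dual$, and the ramification weight increases along its zeros. A subvariety of dimension $e$ therefore contains a series of weight at least $e$ at $p$. So (\ref{dimbound}) follows from part 1 of theorem \ref{eh}.

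Hence the part of the fibre of $X$ over $C$ on which $h^0(L)=j$ has dimension at most
$$
g-j(j+m)+k(j-k)+k(j+m)=g-(j-k)(j-k+m),
$$
and over a general curve the bound is smaller by one. Over the local ring of $S$ at our divisor, then, $X$ has pure dimension $g$, as expected. Its virtual class is its fundamental cycle, and $h^0(L)=k$ at each generic point. Thus no component is contracted by the map to $\bp(A\otimes B\dual)$, on which $\oo(1)$ is relatively ample and to which the Petri section descends.

The multiplicity in question is consequently the local intersection number of $g$ sections of a relatively ample line bundle on an effective cycle of dimension $g$, with no common zero in the generic fibre. By the positivity theorem for ample bundles (\cite{Fu}, 12.1 and 12.2), this number is positive whenever there is a common zero in the special fibre.
\end{proof}

\bigskip\noindent{\large\bf II\quad Classes}

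\section{Schubert classes on the universal Jacobian}

Write $n=g+1$. The {\it content} of the box in row $i$ and column $j$ of a Young diagram is $c(\Box)=j-i$. For a partition $\alpha$, let $f^\alpha$ be the number of standard tableaux and put
$$
c_\alpha=\sum_{\Box\in\alpha}c(\Box),\qquad q_\alpha=\sum_{\Box\in\alpha}c(\Box)^2.
$$

We recall some consequences of the fact that the Jucys--Murphy elements $J_i=(1\,i)+\cdots+(i-1\ i)$ act on Young's basis by contents \cite{OV}. Let $|\alpha|=n$. The sums of all transpositions, 3-cycles and double transpositions act on the representation $\alpha$ by the scalars
\begin{equation}\label{central}
c_\alpha,\qquad q_\alpha-\binom n2,\qquad \frac{c_\alpha^2-3q_\alpha}{2}+\binom n2 .
\end{equation}
In particular $q_\alpha$ and $c_\alpha^2$ both have mean $\binom n2$ for the Plancherel measure $(f^\alpha)^2/n!$. The traces of $J_n$ and $J_n^2$ give the following sums over removable boxes:
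\begin{equation}\label{traces}
\sum c(\Box)f^{\alpha-\Box}=\frac{2c_\alpha}{n}f^\alpha,\qquad
\sum c(\Box)^2f^{\alpha-\Box}=\Bigl(\frac{3q_\alpha}{n}-\frac g2\Bigr)f^\alpha.
\end{equation}

In this section $\jj$ has degree $g-1$. Condition (\ref{schubert}) is a degeneracy condition on $\jj$ of expected codimension $|\alpha|$. For $|\alpha|=n$ let $D_\alpha$ be the direct image on $S$ of its degeneracy class (\cite{Fu}, 14.3). The classes of pointed Brill--Noether divisors were computed using test curves by Farkas and Tarasca \cite{FT}. We need the determinantal multiplicities, and an expression in terms of contents, so we give a separate derivation. Put
$$
w_\alpha=\frac{g^2-4c_\alpha^2/n^2}{4g(g-1)},\qquad
v_\alpha=\frac{12(c_\alpha^2-nq_\alpha)+n^2g(g+2)}{ng(g-1)(g-2)}.
$$

\begin{prop}\label{pointed}
For every partition $\alpha$ of $g+1$,
$$
\frac{D_\alpha}{f^\alpha}=w_\alpha\ww+v_\alpha\Bigl(\frac{1}{2n}\bn-\frac{g-2}{4n}\ww\Bigr).
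$$
\end{prop}

\begin{proof}
By corollary \ref{boundary} and part 2 of theorem \ref{eh}, $D_\alpha$ lies in the span of $\bn$ and $\ww$. This span injects into $H^2(\mm_{g,1},\qq)$, so it suffices to prove the formula there.

The degeneracy class is unchanged by twisting $L$ by a multiple of $\psi$. We may therefore normalise $L$ formally by $c_1(\sigma^*L)=\psi/2$. Put $P=-R\pi_*L$ and
$$
s_\alpha=\det\bigl(c_{\alpha_i+j-i}(P)\bigr).
$$
For every integer $t$ the total Chern class of $-R\pi_*L(-t\sigma)$ is $c(P)(1+t^2\psi/2)$ modulo $\psi^2$. The Kempf--Laksov formula \cite{KL} uses this class, with $t=\alpha_i-i$, in row $i$ of the determinant. On a single Jacobian $c(P)=e^\theta$, so that $s_\beta$ has degree $f^\beta$ when $|\beta|=g$. Writing $\int$ for direct image from $\jj$, we get from (\ref{traces})
\begin{equation}\label{kl}
D_\alpha=\int s_\alpha+\frac{\psi}{2}\sum c(\Box)^2f^{\alpha-\Box}
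=\int s_\alpha+\frac{\psi}{2}\Bigl(\frac{3q_\alpha}{n}-\frac g2\Bigr)f^\alpha.
\end{equation}

After a finite \'etale base change, choose a theta characteristic and use it to identify $\jj$ with an abelian scheme. Say that a class has {\it weight} $i$ if multiplication by $N$ acts on it as $N^i$. Weights add in products, and $\int$ kills every weight other than $2g$. The class $\ell=c_1(L)-K/2$ is that of the rigidified Poincar\'e bundle of degree zero, so it has weight 1. By Grothendieck--Riemann--Roch,
$$
{\rm ch}(P)=-\pi_*\Bigl(e^{\ell}\,\frac{K/2}{\sinh(K/2)}\Bigr).
$$
Hence $p_j=j!\,{\rm ch}_j(P)$ has components of weights $j+1,j-1,\ldots$ only. A monomial of degree $g+1$ in the $p_j$ can therefore have a component of weight $2g$ only if it has $g+1$ or $g-1$ factors. The possibilities are
$$
p_1^{g+1},\qquad p_3p_1^{g-2},\qquad p_2^2p_1^{g-3}.
$$
Moreover $p_1=\theta+\lambda/2$, where $\theta=-\pi_*\ell^2/2$ has weight 2, and so $\int p_1^{n}=n!\,\lambda/2$.

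Now expand $s_\alpha$ in the $p_j$ by the Frobenius formula. Only the characters of the identity, a 3-cycle and a double transposition survive under $\int$. By (\ref{central}) and (\ref{kl}), {\it $D_\alpha/f^\alpha$ is an affine-linear function of $(q_\alpha,c_\alpha^2)$}. We evaluate it at three points.

For $\alpha=(g+1)$ the locus (\ref{schubert}) is empty, and $w_\alpha=v_\alpha=0$.

For $\alpha=(g,1)$ the first condition cuts out, as a scheme, the section $L=\oo((g-1)\sigma)$. On it the second is the determinantal condition $h^0(g\sigma)\geq2$. So $D_\alpha=\ww$, while $f^\alpha=g$, $w_\alpha=1/g$ and $v_\alpha=0$.

Finally take Plancherel means. Since $\sum f^\alpha s_\alpha=p_1^n$, the mean of $D_\alpha/f^\alpha$ is
$$
\frac{\lambda}{2}+\frac{g\psi}{2}=\frac{1}{2n}\bn+\frac1n\ww
$$
on $\mm_{g,1}$. The means of $w_\alpha$ and $v_\alpha$ are $(g+2)/4n$ and 1.

The asserted formula holds at all three points, and the values of $(w,v)$ show that they are not collinear.
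\end{proof}

\section{The class of the Petri divisor}

Given partitions $\mu,\nu$ with at most $k$ parts, attach $\mu$ to the right of a rectangle with $k$ rows and $h$ columns, and the conjugate $\nu'$ below it. As $k\leq h$ the result is a partition,
$$
\alpha=(h+\mu_1,\ldots,h+\mu_k,\nu'_1,\nu'_2,\ldots),
$$
which determines $\mu$ and $\nu$. Put
$$
N_\alpha=\det\left(\binom{\mu_i+\nu_j+k+h-i-j}{\mu_i+k-i}\right)_{1\leq i,j\leq k},
$$
and $N_\alpha=0$ for partitions not of this form. These determinants occur in the formulae of Pragacz and Parusi\'nski for Euler characteristics of degeneracy loci \cite{P}, \cite{PP}. We define
\begin{equation}\label{sums}
e_j=\sum_{|\alpha|=j}N_\alpha f^\alpha,\qquad
\tau=\sum_{|\alpha|=g+1}N_\alpha f^\alpha\Bigl(\frac{2c_\alpha}{g+1}-m\Bigr)^2.
\end{equation}

\begin{theo}\label{main}
Suppose that $r\geq1$, $d\leq g-1$ and $\rho\geq0$, and put
$$
\gamma=\frac{(g^2-m^2)e_{g+1}-(2g-1)\tau}{2g(g-1)(g-2)}.
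$$
Then the closure of $\pp^r_d$ in $\mbar_g$ has class $a\lambda-\sum b_i\delta_i$, where
$$
a=(g+3)\gamma+e_g-\frac{\tau}{2g},\qquad b_0=\frac{g+1}{6}\,\gamma,\qquad b_1=12b_0-a.
$$
\end{theo}

The proof needs two lemmas. In the first, $A$ and $B$ may be any vector bundles of large rank with ${\rm rank}\,B-{\rm rank}\,A=m$, and $s_\alpha$ is formed from $P=B-A$.

\begin{lemm}\label{expand}
The direct image from ${\rm Gr}(k,A)$ of $c_{\rm top}(V\dual\otimes B)/c(V\otimes Q\dual)$ is $\sum N_\alpha s_\alpha$. Moreover, for every partition $\beta$,
\begin{equation}\label{harmonic}
\sum_{\alpha=\beta+\Box}N_\alpha\,\bigl(c(\Box)-m\bigr)=0.
\end{equation}
\end{lemm}

\begin{proof}
Let $x_1,\ldots,x_k$ be the Chern roots of $V\dual$, and write $S_\mu$ for the ordinary Schur function, so that $S_\nu(Q)=\det(c_{\nu'_i+j-i}(Q))$. By Cauchy's identity and the bialternant formula,
\begin{align*}
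\frac{1}{c(V\otimes Q\dual)}
&=\prod_i(1-x_i)^{-h}\sum_\nu S_\nu\Bigl(\frac1{1-x_1},\ldots,\frac1{1-x_k}\Bigr)S_\nu(Q)\\
&=\sum_\nu\frac{\det\bigl((1-x_i)^{-(\nu_j+h-j+1)}\bigr)}{\prod_{i<j}(x_i-x_j)}\,S_\nu(Q)
=\sum_{\mu,\nu}N_\alpha S_\mu(V\dual)S_\nu(Q).
\end{align*}
Pragacz's push-forward formula \cite{P} says that $c_{\rm top}(V\dual\otimes B)S_\mu(V\dual)S_\nu(Q)$ has direct image $s_\alpha$. This proves the first assertion.

Tensoring $A$ and $B$ by the same line bundle changes neither $V\dual\otimes B$ nor $V\otimes Q\dual$. So the universal series $\sum N_\alpha s_\alpha$ is killed by the derivation $c_j\mapsto(m-j+1)c_{j-1}$. Differentiating the determinant shows that this derivation sends $s_\alpha$ to $\sum(m-c(\Box))s_{\alpha-\Box}$. Taking the coefficient of $s_\beta$ gives (\ref{harmonic}).
\end{proof}

\begin{lemm}\label{sum}
$\displaystyle\sum_{|\alpha|=g+1}N_\alpha D_\alpha=\gamma\,\bn+\frac{\tau}{2g}\ww$.
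\end{lemm}

\begin{proof}
Write $\langle u\rangle=\sum_{|\alpha|=n}N_\alpha f^\alpha u_\alpha$ and $e=\langle1\rangle=e_{g+1}$. Multiply (\ref{harmonic}) by $f^\beta$ and sum over $|\beta|=g$. By (\ref{traces}) we obtain $\langle c\rangle=mne/2$, and hence
$$
\langle c^2\rangle=\frac{n^2}{4}(\tau+m^2e).
$$
Now multiply instead by $f^\beta c_\beta$, using $c_\beta=c_\alpha-c(\Box)$. This gives
$$
\frac2n\langle c^2\rangle-\frac3n\langle q\rangle+\frac{ge}{2}-m\langle c\rangle+m^2e=0,
$$
that is, $\langle q\rangle=n(n\tau+ge+2m^2e)/6$. Substituting, we find
$$
\langle v\rangle=2n\gamma,\qquad
\langle w\rangle=\frac{(g^2-m^2)e-\tau}{4g(g-1)}=\frac{g-2}{2}\,\gamma+\frac{\tau}{2g}.
$$
The lemma follows from proposition \ref{pointed}.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
By proposition \ref{resultant} and lemma \ref{expand} we have on $S$
$$
a\lambda-b_0\delta_0=\sum_{|\alpha|=g+1}N_\alpha\int s_\alpha+\lambda\sum_{|\alpha|=g}N_\alpha f^\alpha;
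$$
the higher Chern classes of $\ee$ contribute nothing, for reasons of dimension. Passing from degree $d$ to degree $g-1$ by $L\mapsto L(m\sigma)$, or changing the normalisation of $L$, alters the Chern classes of $P$ only by multiples of $\psi$. The Kempf--Laksov formula, which holds over the whole of $S$, therefore gives $\int s_\alpha\equiv D_\alpha$ modulo $\psi$. Since $\ww\equiv-\lambda$, lemma \ref{sum} yields
$$
a\lambda-b_0\delta_0=\gamma\,\bn+\Bigl(e_g-\frac{\tau}{2g}\Bigr)\lambda .
$$

For $b_1$, attach a pencil of plane cubics to a general pointed curve of genus $g-1$. The resulting curve in $\mbar_g$ has degrees $1,12,-1$ on $\lambda,\delta_0,\delta_1$, and degree zero on the other boundary classes. The morphism from $\mbar_g$ to the space of pseudostable curves \cite{HH} contracts it to a general curve with one cusp. By corollary \ref{boundary} that point has a neighbourhood consisting of Petri curves. So the pencil misses the closure of $\pp^r_d$, and $a-12b_0+b_1=0$.
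\end{proof}

\begin{rem}
On a general curve the cotangent bundle of $G^r_d$ has total Chern class $1/c(V\otimes Q\dual)$. So $e_g=(-1)^\rho\chi_{\rm top}(G^r_d)$, as in \cite{PP}. The same applies to $e_{g+1}$ and $G^r_{d+1}$ in genus $g+1$.
\end{rem}

\bigskip\noindent{\large\bf III\quad Examples}

\section{The case $\rho=0$}

Here $g=kh$, and $e_g=f$ is the number of $g^r_d$'s on a general curve. Two partitions of $g+1$ contribute, obtained by adding a box at either corner of the rectangle. By the hook formula each has $N_\alpha f^\alpha=fgn/(k+h)$, while $2c_\alpha/n-m=\pm(k+h)/n$. Therefore
$$
\gamma=f\,\frac{g(g+4)(k^2-1)(h^2-1)}{(k+h)(g+1)(g-1)(g-2)},\qquad
e_g-\frac{\tau}{2g}=f\,\frac{(k-1)(h-1)}{g+1},
$$
and so
$$
\frac{a}{b_0}=6+\frac{12}{g+1}+\frac{6(k+h)(g-1)(g-2)}{g(g+1)(g+4)(k+1)(h+1)}.
$$
This is Farkas's formula \cite{F1}. In genus 4 and 6 we obtain the familiar values $(a,b_0,b_1)=(34,4,14)$ for $\pp^1_3$ and $(94,12,50)$ for $\pp^1_4$.

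\section{Genus 6, 8 and 11}

We finish with three cases in which $\rho=2$. When $k=h$, conjugate partitions have the same $N_\alpha$ and $f^\alpha$ and opposite $c_\alpha$, and we list only one of each pair.

\medskip\noindent{\it Genus 6, $g^1_5$.} We have $e_6=144$, and the partitions of 7 are:
$$
\begin{array}{c|cccc}
\alpha&52&43&421&331\\ \hline
N_\alpha&4&2&9&3\\
f^\alpha&14&14&35&21\\
c_\alpha&9&6&3&1
\end{array}
$$
Thus $e_7=924$, $\tau=9648/7$ and $\gamma=528/7$, and the class is
$$
708\lambda-88\delta_0-348\delta_1-\cdots .
$$
This can be compared with the geometry. The Petri map of a $g^1_5$ fails to be injective at a vanishing theta-null. It also fails at $M(p)$, where $M$ is a $g^1_4$ with $KM^{-2}$ effective and $p$ is either of the two points of that divisor. Teixidor's class \cite{T} has coefficients $(520,64,248)$, and indeed
$$
(708,88,348)=(520,64,248)+2\,(94,12,50).
$$

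\medskip\noindent{\it Genus 8, $g^1_6$.} Now $m=1$ and $e_8=910$, and the full list is:
$$
\begin{array}{c|cccccccc}
\alpha&63&54&531&441&432&4311&3321&33111\\ \hline
N_\alpha&10&8&16&8&4&12&2&4\\
f^\alpha&48&42&162&84&168&216&168&120\\
c_\alpha&15&12&8&6&3&1&-3&-6
\end{array}
$$
Hence $e_9=8160$, $\tau=31136/3$ and $\gamma=1600/3$, giving
$$
6128\lambda-800\delta_0-3472\delta_1-\cdots .
$$

\medskip\noindent{\it Genus 11, $g^2_{10}$.} This is the first case with $r\geq2$ and $\rho\geq2$. Here $e_{11}=22572$, and we have:
$$
\begin{array}{c|ccccc}
\alpha&633&543&444&5331&4431\\ \hline
N_\alpha&10&8&1&22&11\\
f^\alpha&1650&2112&462&4158&2970\\
c_\alpha&12&9&6&4&2
\end{array}
$$
So $e_{12}=316008$, $\tau=297528$ and $\gamma=16156$, and the closure of $\pp^2_{10}$ has class
$$
235232\lambda-32312\delta_0-152512\delta_1-\cdots .
$$

\end{document}
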